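\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,microtype}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fG}{\mathfrak G}
\newcommand{\sW}{\mathsf W}
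\newcommand{\bd}{\mathbf d}
\newcommand{\bk}{\mathbf k}
\newcommand{\ep}{\epsilon}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\nop}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\CT}{CT}

\begin{document}
\title[Depth of $q$-traces and integrals over Hilbert schemes]
{Depth of $q$-traces and the canonical class in integrals over Hilbert schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hong-Minh and Mozgovoy proved that normalized $q$-traces of local operators on a bosonic Fock space are quasi-modular.
We extend their theorem to an algebra of nonlocal operators filtered by depth.
The trace of an operator of depth $d$ is a combination, with quasi-modular coefficients, of multiple $q$-zeta values of depth at most $d$, and the weight bound is unchanged.
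For Hilbert schemes of points of the plane, we prove that the coefficient of the $d$-th power of the canonical class in any Chern character operator has depth at most $d$.
This extends Qin's quasi-modularity statement to every smooth projective surface: the connected tautological series need only odd Eisenstein series and their derivatives at first order in $K_X$, and double $q$-zeta values at second order.
Both bounds are attained.
We also treat framed sheaves of any rank and a deformation of the Bloch--Okounkov theorem.
\end{abstract}

\maketitle

\section*{Introduction}

Quasi-modular forms, and more generally multiple $q$-zeta values, govern many generating series of intersection numbers.
For Hilbert schemes of points these series are $q$-traces on a bosonic Fock space.
Hong-Minh and Mozgovoy \cite{HM} proved that the normalized $q$-trace of a product of admissible operators is quasi-modular, of weight at most the total weight of the factors.
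Admissible operators are local, being constant terms of normally ordered polynomials in the derivatives of free bosons.
This limits the geometric application to surfaces with numerically trivial canonical class.
In general the canonical class brings in nonlocal operators such as $\sum_{n>0}n\,a_{-n}a_n$, whose traces are not quasi-modular.

Our aim is to remove this restriction and to bound the failure of quasi-modularity at each order in the canonical class.
Let
\[
p(n)=\frac{q^n}{1-q^n},\qquad F_k=\sum_{n>0}n^{k-1}p(n),\qquad \QM=\bQ[F_2,F_4,F_6],
\]
and let $W_w\QM$ be the space of quasi-modular forms of weight at most $w$.
A \emph{multiple $q$-zeta value} of depth $d\ge0$ and weight $\sum_i(\alpha_i+\beta_i)$ is a series
\begin{equation}\label{eq:Z}
Z=\sum_{n_1>\dots>n_d>0}\ \prod_{i=1}^d n_i^{\alpha_i}p(n_i)^{\beta_i},\qquad \alpha_i\ge0,\ \beta_i\ge1.
\end{equation}
These series span the algebra $\cZ_q$ of bi-brackets \cite{Bac}, with its usual filtrations.
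Define
\[
\cZ_{w,d}=\operatorname{span}_\bQ\{\gamma Z:\ \gamma\in W_u\QM,\ Z\text{ has weight}\le w-u\text{ and depth}\le d\}.
\]
Multiplying nested sums gives $\cZ_{w,d}\,\cZ_{w',d'}\subset\cZ_{w+w',d+d'}$.
We have $\cZ_{w,0}=W_w\QM$.
The $\QM$-module $\cZ_{\infty,1}$ is generated by $1$ and the series $\sum_{n,l>0}n^il^jq^{nl}$, hence by $1$ and the derivatives $(q\partial_q)^jF_k$ with $k$ odd.

The main result consists of a trace theorem and a geometric theorem.
In Section~\ref{sec:fock} we define spaces $\cA_{w,d}$ of operators of weight at most $w$ and depth at most $d$.
Roughly, such an operator is a product of modes of local fields, summed over $d$ positive integers.
The space $\cA_{w,0}$ is spanned by the products considered in \cite{HM}.
We also let the creation and annihilation parts of the exponential insertion $\sW$ have different charges, with difference proportional to a variable $\ep$.
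Let $\tau_\sW$ be the corresponding normalized $q$-trace.

\begin{mainthm}\label{thA}
If $T\in\cA_{w,d}$, then $\tau_\sW(T)$ is a polynomial in $\ep$ and its coefficient of $\ep^j$ lies in the span of $\cZ_{w,d+j}$ over the ground field.
\end{mainthm}

The case $d=j=0$ is the main theorem of \cite{HM}.
For every $d$ the depth bound is attained (Example~\ref{ex:sharp}).

Now let a torus act on $\bC^2$ with tangent weights $t_1,t_2$.
Put $\ep=t_1+t_2$, which is minus the canonical class, and $h=t_1t_2$.
Let $\ch_k=\ch_k(\cO^{[n]})$ and
\[
\ang f=\sum_{n\ge0}q^n\int_{(\bC^2)^{[n]}}f\cdot \mathfrak e_m(T),
\]
where $\mathfrak e_m(T)=\prod_i(m+x_i)$ for the Chern roots $x_i$ of the tangent bundle.
The \emph{connected series} $\ang{f_1;\dots;f_r}$ is the coefficient of $s_1\cdots s_r$ in $\log\ang{\exp\sum_is_if_i}$.
The normalized series $\ang{f_1\cdots f_r}'=\ang{f_1\cdots f_r}/\ang1$ is the sum, over set partitions, of products of connected series.

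\begin{mainthm}\label{thB}
For all $k,d\ge0$, the coefficient of $\ep^d$ in the operator of multiplication by $\ch_k$ lies in $\cA_{k+2,d}$.
The series $h\ang{\ch_{k_1};\dots;\ch_{k_r}}$ is a polynomial in $\ep,h,m$, and the coefficient of each monomial $\ep^dh^im^j$ lies in $\cZ_{w,d}$, where $w=\sum_l(k_l+2)$.
\end{mainthm}

In short,
\[
\text{order in }K_X\ \ge\ \text{depth of the operator}\ \ge\ \text{depth of its trace over }\QM.
\]

To prove Theorem~\ref{thA}, we expand a quasi-elliptic function as a sum over forests with quasi-modular coefficients.
Adding $d$ edges to a forest creates at most $d$ loops.
We then reduce a sum over positive flows on any graph with $d$ loops to $q$-zeta values of depth at most $d$.
This is a $q$-analogue of the classical reduction of Tornheim sums by partial fractions.
For Theorem~\ref{thB}, the affine Yangian \cite{SV,Tsy} bounds the depth but not the weight, while the Lax operator of Nazarov--Sklyanin \cite{NS} bounds the weight but not the depth.
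A scaling argument shows that the two bounds hold together.

The closest earlier work after \cite{HM} is that of Mozgovoy \cite{Moz}.
He proves that the normalized tautological series of any projective surface lie in $\cZ_q$.
He uses explicit formulas for the $K_X$ and $K_X^2$ terms of the operators (see also Li--Shi \cite{LS}), a twisted Wick formula, Fourier coefficients of quasi-elliptic functions and summation results for bi-brackets.
Our Sections~\ref{sec:ct} and~\ref{sec:trace} follow the same general route from traces to graph sums.
His argument uses the dimension of the surface to limit these sums, and his main theorem states no bound on weight or depth.
For the plane, where all powers of $\ep$ survive, quasi-modularity at $\ep=0$ is proved in \cite{Car,WZ}.
Membership in $\cZ_q$ is proved in \cite{AQ} when $m=0$ or all $k_i\le2$.
Okounkov's conjecture \cite[Conjecture~2]{Oko} places the series in a certain subalgebra of $\cZ_q$.
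It makes no prediction about depth, and we do not address membership in that subalgebra.

Three consequences follow.

\medskip\noindent\textbf{(1)} \textit{Arbitrary projective surfaces.}
For vector bundles $E_i$ on a smooth projective surface $X$, define the series as above using $X^{[n]}$, the classes $\ch_k^E=\ch_k(E^{[n]})$ and $m=1$.

\begin{mainthm}\label{thC}
Let $w=\sum_i(k_i+2)$. Then
\[
\ang{\ch_{k_1}^{E_1};\dots;\ch_{k_r}^{E_r}}
=f_0+\sum_{i=1}^r\bigl(K_X\cdot c_1(E_i)\bigr)f_{1,i}+K_X^2\,f_2,
\]
where $f_0\in W_w\QM$, $f_{1,i}\in\cZ_{w-1,1}$ and $f_2\in\cZ_{w,2}$.
The series $f_{1,i}$ and $f_2$ depend only on $k_1,\dots,k_r$ and the ranks of the bundles.
Moreover, for any nonempty family of nonzero bundles on $X$:
\begin{enumerate}
\item all connected series formed from the family are quasi-modular if and only if $K_X^2=0$ and $K_X\cdot c_1(E)=0$ for every $E$ in the family;
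\item they all lie in $\cZ_{\infty,1}$ if and only if $K_X^2=0$.
\end{enumerate}
\end{mainthm}

For numerically trivial $K_X$ this is Qin's conjecture, proved in \cite{ACCX,HM,WZ}.
For $K_X^2=0$, for instance on a relatively minimal elliptic surface, every normalized series is a polynomial in the $F_k$ and their derivatives.
In general we obtain the theorem of \cite{Moz} with the weight bound $w$, and with generators of depth at most two.
The connected series of weight at most $w$ lie in a space of dimension $O(w^7)$.
By comparison, Okounkov's algebra is predicted to grow exponentially with the weight \cite[Conjecture~1]{Oko}.

\medskip\noindent\textbf{(2)} \textit{Framed sheaves of higher rank.}
The depth bound of Theorem~\ref{thB} holds for framed sheaves of any rank on $\bP^2$, at every order of the expansion for large framing parameters.
These integrals are the chiral correlators of the $\mathcal N=2^*$ gauge theory.
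Their quasi-modularity without $\Omega$-deformation was studied in \cite{Ash}, and odd Eisenstein series were observed in the deformed theory in \cite{BFM}.

\medskip\noindent\textbf{(3)} \textit{A deformed Bloch--Okounkov theorem.}
Replace the content $i-j$ of a box by $\theta i-j$.
We show that the $d$-th derivative at $\theta=1$ of the $q$-bracket of a product of content power sums has depth at most $d$ over $\QM$.
The case $d=0$ is the quasi-modularity theorem of \cite{BO}.

\medskip
Section~\ref{sec:fock} introduces the nonlocal operators, and Section~\ref{sec:hilb} shows that the Chern character operators are among them.
Section~\ref{sec:ct} contains the constant term theorem, from which Theorem~\ref{thA} is deduced in Section~\ref{sec:trace}.
The applications occupy Section~\ref{sec:app}.

\section{Fock spaces, nonlocal operators and \texorpdfstring{$q$}{q}-traces}\label{sec:fock}

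\subsection{Admissible fields}
Let $H$ be a finite-dimensional quadratic space over a field $\Bbbk$ of characteristic zero.
Its Fock space $V=\bigoplus_{n\ge0}V_n$ carries operators $a_n$ of degree $-n$, for $a\in H$ and $n\in\bZ$, with
\[
[a_l,b_n]=l\,\delta_{l,-n}(a,b),\qquad a_0=0.
\]
Let $\bd$ be the degree operator.
For $k\ge0$, put
\[
\phi^{[k]}_a(z)=\sum_{n\ne0}n^{k-1}a_{-n}z^n,\qquad \phi_a=\phi_a^{[0]}.
\]
The subscripts $+$ and $-$ denote the parts of a field with positive and negative powers of $z$.
An \emph{admissible monomial} of weight $\sum_ik_i$ is a normally ordered product
\[
\nop{\phi^{[k_1]}_{a^1}(z)\cdots\phi^{[k_s]}_{a^s}(z)},\qquad s\ge0,\ k_i\ge1,\ a^i\in H.
\]
As in \cite{HM}, an \emph{admissible field} is a linear combination of these.

\subsection{Labelled graphs}
Graphs are finite and directed, and may have multiple edges.
For a set $S$ of edges, let $g(S)$ be the first Betti number of the subgraph that it spans.
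The \emph{rank} of a graph with edge set $E$ is $|E|-g(E)$.
Cycles and forests refer to the underlying undirected graph, unless we say ``directed cycle''.

A \emph{labelled graph} $G$ has vertices $0,\dots,r$ and a label $(\alpha_e,\beta_e)\in\bN^2$ on each edge, where $\bN=\{0,1,\dots\}$.
An edge is \emph{light} if $\beta_e=0$.
We require that $i<j$ for every light edge $i\to j$.
Let $E_0$ be the set of light edges, and call $G$ light if $E_0=E$.
Put $z_0=1$ and
\begin{gather*}
P_{\alpha,\beta}(x)=\sum_{n>0}n^\alpha p(n)^\beta x^n,\qquad
P_G=\prod_{e\colon i\to j}P_{\alpha_e,\beta_e}(z_j/z_i),\\
\wt G=\sum_{e}(\alpha_e+\beta_e)+g(E_0).
\end{gather*}
The condition on light edges makes $P_G$ a power series in
\[
y_0=q/z_r,\qquad y_i=z_i/z_{i-1}\quad(1\le i\le r).
\]
We write $\CT=[z_1^0\cdots z_r^0]$.
On power series in the $y_i$, this keeps the powers of $q=y_0\cdots y_r$.

\begin{lemma}\label{lem:pf}
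Let $G$ be light.
Then $P_G$ is a linear combination of series $P_F$, where $F$ is a light forest whose weight and rank do not exceed those of $G$.
Isolated vertices of $G$ remain isolated.
\end{lemma}

\begin{proof}
We use induction on the sum of the heads of the edges.
If $G$ has a cycle, its largest vertex $j$ is the head of two edges $i\to j$ and $i'\to j$ with $i\le i'$.
Let their labels be $(\alpha,0)$ and $(\alpha',0)$, and put $Q(n,N)=n^\alpha(N-n)^{\alpha'}$.
The two edges contribute
\[
\sum_{N>n>0}Q(n,N)\,(z_{i'}/z_i)^n(z_j/z_{i'})^N.
\]
If $i=i'$, sum over $n$.
This leaves one edge, with a polynomial in $N$ of degree $\alpha+\alpha'+1$, while $g$ drops by one.

If $i<i'$, rewrite the contribution as
\[
\sum_{n,N>0}Q(n,N)\,(z_{i'}/z_i)^n(z_j/z_{i'})^N
-\sum_{l\ge0,\,N>0}Q(N+l,N)\,(z_{i'}/z_i)^l(z_j/z_i)^N.
\]
The first sum, and the part $l>0$ of the second, replace the two edges by another tree on $\{i,i',j\}$.
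The part $l=0$ deletes an edge.
In all cases the weight and rank do not increase, and the sum of the heads decreases.
\end{proof}

\subsection{Graph operators}

\begin{definition}\label{def:op}
Let $G$ be a light labelled graph and let $\cT_1,\dots,\cT_r$ be admissible monomials of weights $w_1,\dots,w_r$.
The associated \emph{graph operator} is
\[
T=\CT\bigl(P_G\,\cT_1(z_1)\cdots\cT_r(z_r)\bigr).
\]
Its \emph{weight} is $\wt G+\sum_iw_i$ and its \emph{depth} is the rank of $G$.
If the vertex $0$ is isolated, we call $T$ an \emph{$r$-point operator}; its depth is then at most $r-1$.
Let $\cA_{w,d}$ be the $\Bbbk$-span of the graph operators of weight at most $w$ and depth at most $d$.
\end{definition}

Write $\cT(z)=\sum_l\cT[l]z^{-l}$.
Then
\begin{equation}\label{eq:modes}
T=\sum_{n\in\bZ_{>0}^E}\ \prod_en_e^{\alpha_e}\cdot\cT_1[l_1]\cdots\cT_r[l_r],
\qquad l_i=\sum_{e\text{ into }i}n_e-\sum_{e\text{ out of }i}n_e.
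\end{equation}
The product $\cT_i[l_i]\cdots\cT_r[l_r]$ lowers the degree by the sum of $n_e$ over the edges entering $\{i,\dots,r\}$.
So only terms with all $n_e\le N$ act on $V_N$, and $T$ is well defined.
Placing graphs side by side gives
\[
\cA_{w,d}\,\cA_{w',d'}\subset\cA_{w+w',d+d'}.
\]
For example, $\sum_{n>0}n^ka_{-n}b_n$ lies in $\cA_{k+2,1}$.
The graph operators of depth zero are products of the admissible operators $[z^0]\cT(z)$ of \cite{HM}.

One operator can have many presentations.
The next result lets us read off the weight from one presentation and the depth from another.

\begin{proposition}\label{prop:strict}
Let $H=\Bbbk a$.
If $T\in\cA_{w,\infty}$ is a linear combination of $(d+1)$-point operators of arbitrary weights, then $T\in\cA_{w,d}$.
\end{proposition}

\begin{proof}
Define \emph{normal} graph operators by replacing $\cT_1(z_1)\cdots\cT_r(z_r)$ in Definition~\ref{def:op} with the normally ordered product of all its linear factors.
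Assign weights in the same way.
Wick's theorem expresses each kind of product through the other.
In these expressions some pairs $\phi^{[k]}_a(z_i),\phi^{[l]}_a(z_j)$ with $i<j$ are replaced, up to sign, by
\[
[\phi^{[k]}_a(z_i)_-,\phi^{[l]}_a(z_j)_+]=(-1)^{k-1}(a,a)P_{k+l-1,0}(z_j/z_i).
\]
Such a replacement removes fields of weight $k+l$ and raises $\wt G$ by at most $k+l$.
Hence graph operators and normal graph operators of weight at most $w$ have the same span.
The same holds for $r$-point operators with fixed $r$.
By Lemma~\ref{lem:pf}, forests suffice in each case.

Each of these operators has a unique expansion $\sum_\nu c(\nu)\,\nop{a_{\nu_1}\cdots a_{\nu_\ell}}$ over multisets $\nu$ of nonzero integers.
Consider a normal forest operator of weight exactly $u$, with linear factors of weights $k_1,\dots,k_\ell$.
Choose the mode $a_{\nu_s}$ in the $s$-th factor.
On a forest, the equations for the $l_i$ in \eqref{eq:modes} have at most one real solution $n$.
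When it exists, it is integral and depends linearly on the $\nu_s$.
The chosen modes contribute $\prod_s(-\nu_s)^{k_s-1}\prod_en_e^{\alpha_e}$ if this solution exists and is positive, and zero otherwise.
Therefore
\[
c(N\nu)=N^{u-\ell(\nu)}c(\nu)\qquad\text{for all }\nu\text{ and all integers }N\ge1,
\]
where $\ell(\nu)$ is the number of entries of $\nu$.
It follows that a linear relation between normal forest operators splits into one relation for each weight.

Write $T$ as a combination of normal $(d+1)$-point forest operators, and also as a combination of normal forest operators of weight at most $w$.
Comparing the two, we see that the terms of weight greater than $w$ in the first expression add up to zero.
So $T$ is a combination of $(d+1)$-point operators of weight at most $w$.
\end{proof}

\subsection{Normalized \texorpdfstring{$q$}{q}-traces}
Fix $b,b'\in H$ and a variable $\ep$.
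Define
\begin{equation}\label{eq:W}
\sW=\exp\bigl(\phi_b(1)_++\ep\,\phi_{b'}(1)_+\bigr)\exp\bigl(\phi_b(1)_-\bigr),\qquad
\tau_\sW(T)=\frac{\tr(q^{\bd}\,\sW T)}{\tr(q^{\bd}\,\sW)}.
\end{equation}
At $\ep=0$ this is the modified $q$-trace of \cite{HM}.
For $b=b'=0$ it is the ordinary normalized $q$-trace.
It will be convenient to write
\[
\widetilde\cA_w=\bigoplus_{d\ge0}\ep^d\cA_{w,d},\qquad
\widetilde\cZ_w=\bigoplus_{d\ge0}\ep^d\,\Bbbk\cZ_{w,d}.
\]
Both are multiplicative filtrations by $\Bbbk[\ep]$-modules.
Theorem~\ref{thA} implies $\tau_\sW(\widetilde\cA_w)\subset\widetilde\cZ_w$.

\section{Integrals over Hilbert schemes of the plane}\label{sec:hilb}

\subsection{Fixed points}
The torus fixed points of $(\bC^2)^{[n]}$ are the partitions $\lambda\subset\bN^2$ of size $n$.
A box $\square=(i,j)$ contributes the weight $c_\square=-it_1-jt_2$ to $\cO^{[n]}$.
If it has arm $\mathsf a$, measured in the direction of $i$, and leg $\mathsf l$, then it contributes the weights
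\begin{equation}\label{eq:tangent}
(\mathsf a+1)t_1-\mathsf lt_2,\qquad(\mathsf l+1)t_2-\mathsf at_1
\end{equation}
to the tangent space $T_\lambda$.
By localization,
\begin{equation}\label{eq:loc}
\ang f=\sum_\lambda q^{|\lambda|}f(\lambda)\prod_{x\in T_\lambda}\frac{m+x}x,\qquad
\ch_k(\lambda)=\frac1{k!}\sum_{\square\in\lambda}c_\square^k.
\end{equation}

\subsection{The Fock space description}
From now on, in all geometric statements, $\Bbbk=\bQ(h,m)$.
The element $\ep=t_1+t_2$ is transcendental over $\Bbbk$.
Let $H=\Bbbk a$ with $(a,a)=-1/h$, and put $A(z)=\phi^{[1]}_a(z)=\sum_na_nz^{-n}$.
The Nakajima operators identify the localized equivariant cohomology of all $(\bC^2)^{[n]}$ with $V\otimes_\Bbbk\bQ(t_1,t_2,m)$.
The fixed point classes $|\lambda\rangle$ become rescaled Jack functions.
Let $\fG_k$ be the operator with eigenvalue $\ch_k(\lambda)$ on $|\lambda\rangle$.
We use four known results.

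\begin{theorem}\label{th:known}
\leavevmode
\begin{enumerate}
\item \textup{(Lehn \cite{Leh}; see \cite{OP} for the equivariant form.)}
\[
\fG_1=-\frac{h^2}6[z^0]\nop{A(z)^3}+\frac{\ep h}2\sum_{n>0}(n-1)a_{-n}a_n.
\]
\item \textup{(Carlsson--Okounkov \cite{CO}.)}
With $b=ma$ and $b'=a$ in \eqref{eq:W},
\[
\ang{\ch_{k_1}\cdots\ch_{k_r}}'=\tau_\sW(\fG_{k_1}\cdots\fG_{k_r}).
\]
\item \textup{(Nazarov--Sklyanin \cite{NS}.)}
Let $L$ be the matrix $L_{ij}=h\,a_{i-j}-i\ep\,\delta_{ij}$, where $i,j\ge0$, and let $I_k=(L^k)_{00}$.
Then $I(u)=\sum_{k\ge0}I_ku^{-k-1}$ acts on $|\lambda\rangle$ by
\[
\frac1u\prod_{\square\in\lambda}\frac{(u-c_\square)(u-c_\square+\ep)}{(u-c_\square+t_1)(u-c_\square+t_2)}.
\]
\item \textup{(Schiffmann--Vasserot \cite{SV}, Tsymbaliuk \cite{Tsy}.)}
The operators
\[
\psi_k=-h\bigl[a_1,(\ad\fG_1)^k(a_{-1})\bigr]
\]
satisfy
\[
1-\ep\sum_{k\ge0}\psi_ku^{-k-1}=\frac{I(u)}{I(u-\ep)}.
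\]
\end{enumerate}
\end{theorem}

Parts (1) and (2) are recorded in \cite[\S1]{AQ} in terms of $\mathfrak a_{-n}=a_{-n}$ and $\mathfrak a_n=-ha_n$, for $n>0$.
The matrix in \cite{NS} is a rescaling of the block $i,j\ge1$ of $L$, and (3) is obtained by taking the Schur complement.
Part (4) is the Yangian relation for the commutator of raising and lowering operators, together with the eigenvalues of the Cartan current.
We have normalized it by $\psi_0=1$.

\subsection{Depth of the Chern character operators}
The following is the first assertion of Theorem~\ref{thB}.

\begin{theorem}\label{th:G}
For all $k\ge0$ we have $\psi_k\in\widetilde\cA_k$ and $\fG_k\in\widetilde\cA_{k+2}$.
\end{theorem}

\begin{proof}
\emph{Step 1: $[\ep^d]\psi_k$ is a combination of $(d+1)$-point operators.}

Let $\cT$ be an admissible field.
Admissible fields are exactly the fields $\widetilde Y(v,z)=Y(z^{\bd}v,z)$ of the Heisenberg vertex algebra \cite[\S5.2]{HM}.
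For $v'\in V_3$, the commutator formula reads
\[
\bigl[v'_{(2)},\widetilde Y(v,z)\bigr]=\sum_j\binom2j\widetilde Y(v'_{(j)}v,z).
\]
So the commutator of $\cT$ with the cubic term of $\fG_1$ is again admissible.
Since $[a_n,\phi^{[l]}_a(z)]=(a,a)n^lz^n$, there are finitely many admissible fields $\cT^{(l)}$ with
\begin{equation}\label{eq:an}
[a_n,\cT(z)]=z^n\sum_{l\ge1}n^l\,\cT^{(l)}(z)\qquad\text{for all }n\in\bZ.
\end{equation}
Put $R_l=P_{l+1,0}-P_{l,0}$.
The commutator of $\sum_{n>0}(n-1)a_{-n}a_n$ with $\cT(z)$ is then
\begin{equation}\label{eq:leaf}
\sum_{l\ge1}[x^0]\Bigl(R_l(z/x)\,A(x)\cT^{(l)}(z)+(-1)^lR_l(x/z)\,\cT^{(l)}(z)A(x)\Bigr).
\end{equation}

Let $\mathcal B_d$ be the span of the operators
\[
\CT\bigl(z_i^{-1}P_G\,\cT_1(z_1)\cdots\cT_{d+1}(z_{d+1})\bigr),\qquad 1\le i\le d+1,
\]
where $G$ is a light tree on $\{1,\dots,d+1\}$ with all $\alpha_e\ge1$.
We have $a_{-1}\in\mathcal B_0$.
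By the Leibniz rule, the commutator with the cubic term of $\fG_1$ preserves $\mathcal B_d$.
The commutator with the quadratic term maps $\mathcal B_d$ to $\ep\mathcal B_{d+1}$, because \eqref{eq:leaf} attaches a new leaf immediately before or after a vertex.
Hence $[\ep^d](\ad\fG_1)^k(a_{-1})\in\mathcal B_d$.

By \eqref{eq:an}, the commutator with $a_1$ replaces one field $\cT_j(z_j)$ by $z_j$ times an admissible field.
The kernel becomes $(z_j/z_i)P_G$.
Since $G$ is a tree, $z_j/z_i$ is a product of factors $x^{\pm1}$, one for each edge on the path from $i$ to $j$, where $x$ is the argument of the series on that edge.
For $\alpha\ge1$,
\[
xP_{\alpha,0}(x)=\sum_{n>0}(n-1)^\alpha x^n,\qquad
x^{-1}P_{\alpha,0}(x)=1+\sum_{n>0}(n+1)^\alpha x^n.
\]
So the kernel is a combination of series $P_F$ for light forests $F$ on $\{1,\dots,d+1\}$.

\emph{Step 2: $[\ep^d]\psi_k\in\cA_{k,\infty}$.}

We have
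\[
I_k=\sum_{n_1,\dots,n_{k-1}\ge0}L_{n_0n_1}L_{n_1n_2}\cdots L_{n_{k-1}n_k},\qquad n_0=n_k=0.
\]
Fix the set of $s$ for which $n_s>0$, and draw an edge $s\to s+1$ for each of them.
The $s$-th factor is either the mode $hA[n_{s-1}-n_s]$, or the same mode of the constant field $1$ multiplied by $-\ep n_s$.
Each choice contributes weight one, so $I_k\in\cA_{k,\infty}[\ep]$ by \eqref{eq:modes}.

Give $I_j$ degree $j$ and $\ep$ degree $1$.
The coefficient of $u^{-k-1}$ in $I(u)/I(u-\ep)$ is a homogeneous polynomial of degree $k+1$ in these variables, and it is divisible by $\ep$.
Thus $\psi_k\in\cA_{k,\infty}[\ep]$.
Together with Step~1 and Proposition~\ref{prop:strict}, this proves $\psi_k\in\widetilde\cA_k$.

\emph{Step 3: passage to $\fG_k$.}

Parts (3) and (4) of Theorem~\ref{th:known} show that, on $|\lambda\rangle$,
\begin{equation}\label{eq:log}
\frac1{\ep h}\log\frac{1-\ep\sum_k\psi_ku^{-k-1}}{1-\ep/u}
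=\sum_{\square\in\lambda}\ \sum_{j\ge3\text{ odd}}\frac{2(\ep^j-t_1^j-t_2^j)}{j\,\ep h}\,(u-c_\square)^{-j}.
\end{equation}
The fraction on the right lies in $\bQ[\ep,h]$ and equals $2$ for $j=3$.
Take the coefficient of $u^{-k-3}$.
On the right we get $(k+2)!\,\fG_k$ plus a $\bQ[\ep,h]$-combination of the $\fG_l$ with $l<k$.
On the left we get a $\bQ[\ep,h^{-1}]$-combination of $1$ and products $\psi_{k_1}\cdots\psi_{k_s}$ with $\sum_ik_i\le k+2$.
Induction on $k$ gives $\fG_k\in\widetilde\cA_{k+2}$.
\end{proof}

\section{Constant term theorem with depth}\label{sec:ct}

\subsection{Quasi-elliptic functions}
For $|q|<|x|<1$, let
\[
\Phi_1(x)=\sum_{n\ne0}p(n)x^{-n},\qquad \Phi_k=(x\partial_x)^{k-1}\Phi_1.
\]
These functions extend meromorphically to $x\in\bC^\times$, with poles at the powers of $q$, and $\Phi_k(qx)=\Phi_k(x)-\delta_{k,1}$.
Let $\cC_r$ be the algebra generated over $\cC_0=\QM$ by the $\Phi_k(z_j/z_i)$ with $0\le i<j\le r$.
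Giving $\Phi_k$ weight $k$ defines a filtration $W_w\cC_r$, which vanishes for $w<0$.
We expand elements of $\cC_r$ in the region $1>|z_1|>\dots>|z_r|>|q|$, as power series in $y_0,\dots,y_r$.

Let $\mathsf T$ be the substitution $z_r\mapsto qz_r$.
For $f\in W_w\cC_r$ we have
\begin{equation}\label{eq:facts}
\begin{gathered}
(\mathsf T-1)f\in W_{w-1}\cC_r,\qquad [z_r^0]f\in W_w\cC_{r-1},\\
[s^l]\,f\big|_{z_r=qz_ie^s}\in W_{w+l}\cC_{r-1}\qquad(0\le i<r,\ l\in\bZ).
\end{gathered}
\end{equation}
The first statement follows from the functional equation.
The other two are proved in \cite[\S3.3]{HM}, in the proofs of the constant term theorem and of residue closure.
See also \cite{GM}.

\begin{lemma}\label{lem:forest}
Every $f\in W_w\cC_r$ is a finite sum of terms $\gamma P_F$, where $F$ is a labelled forest, $\gamma\in W_u\QM$ and
\[
u+\wt F+\#\{\text{light edges of }F\}\le w.
\]
\end{lemma}

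\begin{proof}
Fix an integer $n\ne0$ and put
\[
\tilde f=\frac1{1-q^n}\sum_{k\ge0}p(n)^k(\mathsf T-1)^kf.
\]
The sum is finite, and $(1-q^n\mathsf T)\tilde f=f$.
Hence $z_r^nf=(1-\mathsf T)(z_r^n\tilde f)$.
Choose $R$ with $|q|<R<|z_{r-1}|$.
Then $2\pi\sqrt{-1}\,[z_r^{-n}]f$ is the difference of the integrals of $z_r^n\tilde f\,dz_r/z_r$ over $|z_r|=R$ and $|z_r|=|q|R$.
The only possible poles between these circles are $z_r=qz_i$, for $0\le i<r$.
Taking residues with $z_r=qz_ie^s$ gives
\[
[z_r^{-n}]f=\sum_{i<r}\ \sum_{\alpha\ge0,\,\beta\ge1}n^\alpha p(n)^\beta z_i^n\,f_{i,\alpha,\beta},
\]
where
\[
f_{i,\alpha,\beta}=\frac1{\alpha!}[s^{-1-\alpha}]\bigl((\mathsf T-1)^{\beta-1}f\bigr)\big|_{z_r=qz_ie^s}.
\]
These coefficients do not depend on $n$, and they lie in $W_{w-\alpha-\beta}\cC_{r-1}$ by \eqref{eq:facts}.
Using $p(-n)=-1-p(n)$, we obtain
\[
f=[z_r^0]f+\sum_{i,\alpha,\beta}f_{i,\alpha,\beta}
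\Bigl(P_{\alpha,\beta}(z_i/z_r)+(-1)^{\alpha+\beta}\sum_{l=0}^\beta\binom\beta lP_{\alpha,l}(z_r/z_i)\Bigr).
\]
Each term attaches at most one edge to the vertex $r$.
A light edge occurs only for $l=0$.
It then points from $i$ to $r$, and it adds $\alpha+1\le\alpha+\beta$ to the left side of the required inequality.
Induction on $r$ finishes the proof.
\end{proof}

\subsection{Sums over flows}
A \emph{flow} on a directed graph with edge set $E$ is a vector $n\in\bZ^E$ whose inflow and outflow agree at every vertex.
It is \emph{positive} if all $n_e>0$.
A nonnegative flow is a sum of directed cycles, so the series below converge in $\bQ[[q]]$.

\begin{proposition}\label{prop:flow}
Let $\beta\in\bN^E$ and suppose that $E_0=\{e:\beta_e=0\}$ contains no directed cycle.
For every polynomial $Q$ with rational coefficients,
\[
\sum_{n\text{ positive flow}}Q(n)\prod_{e\in E}p(n_e)^{\beta_e}\in\cZ_{w,\,g(E)},
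\qquad w=\deg Q+\sum_e\beta_e+g(E_0).
\]
\end{proposition}

We will fix the flow $N$ through one edge and describe the result as a sequence in $N$.
Let $Z_{<N}$ be the sum \eqref{eq:Z} restricted to $n_1<N$.
Let $\cS_{w,d}$ be the span of the sequences
\begin{equation}\label{eq:seq}
s_N=\gamma\,N^\alpha p(N)^\beta Z_{<N},\qquad N\ge1,
\end{equation}
where $\alpha,\beta\ge0$, $\gamma\in\cZ_{w',d'}$, and $Z$ has weight at most $w-w'-\alpha-\beta$ and depth at most $d-d'$.
Put
\[
\cS'_{w,d}=\cS_{w-1,d}+p(N)\,\cS_{w-1,d}\subset\cS_{w,d}.
\]
Then
\begin{equation}\label{eq:sum}
s\in\cS'_{w,d}\quad\Longrightarrow\quad\Bigl(\sum_{0<M<N}s_M\Bigr)_{N\ge1}\in\cS_{w,d+1}.
\end{equation}
For a term \eqref{eq:seq} with $\beta\ge1$ this holds by definition.
A term of $\cS'_{w,d}$ with $\beta=0$ has weight at most $w-1$, and $\sum_{n_1<M<N}M^\alpha$ is a polynomial of degree $\alpha+1$ in $N$ and $n_1$ (take $n_1=0$ if $Z=1$).

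\begin{proof}[Proof of Proposition~\ref{prop:flow}]
We prove the proposition together with the following statement.

\smallskip\noindent
$(*)$ \emph{Let $o\in E$ and $\beta\in\bN^{E\setminus o}$, and suppose that $E_0=\{e\ne o:\beta_e=0\}$ contains no directed cycle.
Let
\[
S_N=\sum_{\substack{n\text{ positive flow}\\ n_o=N}}Q(n)\prod_{e\ne o}p(n_e)^{\beta_e},
\]
and put $w=\deg Q+\sum_{e\ne o}\beta_e+g(E_0)$ and $d=g(E\setminus o)$.
Then $S\in\cS_{w,d}$.
If $o$ lies on no cycle of $E_0\cup\{o\}$, then $S\in\cS'_{w,d}$.}
\smallskip

For a given graph, $(*)$ implies the proposition.
Indeed, we may assume that $E\ne\varnothing$ and that a positive flow exists.
Then some edge $o$ with $\beta_o\ge1$ lies on a cycle, so $g(E\setminus o)=g(E)-1$.
Multiplying \eqref{eq:seq} by $p(N)^{\beta_o}$ and summing over $N$ adds $\beta_o$ to the weight and one to the depth.

We prove $(*)$ by induction on $|E|$, and for fixed $E$ by induction on $\sum_e\beta_e$.

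\smallskip
\emph{Case 1: $o$ lies on no cycle of $E_0\cup\{o\}$.}

Let $U$ be the set of vertices connected to the head of $o$ by undirected paths in $E_0$.
It does not contain the tail of $o$.
Let $B_+$ be the set of edges leaving $U$, and let $B_-$ be the set of edges other than $o$ entering $U$.
All these edges have $\beta_e\ge1$, and
\[
N+\sum_{e\in B_-}n_e=\sum_{e\in B_+}n_e.
\]
Since $q^{-n}=1+p(n)^{-1}$, this gives
\[
p(N)\prod_{e\in B_+}\bigl(1+p(n_e)^{-1}\bigr)=\bigl(1+p(N)\bigr)\prod_{e\in B_-}\bigl(1+p(n_e)^{-1}\bigr).
\]
Let $S^{(J)}$ be the sum in which $\beta_e$ is lowered by one for all $e\in J$.
Expanding the products, we find
\[
S_N=p(N)\sum_{\varnothing\ne J\subset B_+}S_N^{(J)}-\bigl(1+p(N)\bigr)\sum_{\varnothing\ne J\subset B_-}S_N^{(J)}.
\]
The edges with exponent zero in $S^{(J)}$ lie in $E_0\cup J$.
This set has no directed cycle, since the edges of $J$ all cross the boundary of $U$ in one direction and no edge of $E_0$ crosses it.
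Also $g(E_0\cup J)\le g(E_0)+|J|-1$, since the first edge of $J$ that we add joins two components.
So the induction hypothesis gives $S^{(J)}\in\cS_{w-1,d}$.
Hence $S\in\cS'_{w,d}$.

\smallskip
\emph{Case 2: $o$ lies on a cycle $C\subset E_0\cup\{o\}$.}

Let $\chi\in\{0,\pm1\}^E$ be the flow around $C$ with $\chi_o=1$, and put $C_\pm=\{e\ne o:\chi_e=\pm1\}$.
Write $Q(n)=\sum_jn_o^j\,Q_j(n-n_o\chi)$ with $\deg Q_j\le\deg Q-j$.
Multiplication by $N^j$ maps $\cS_{w-j,d}$ to $\cS_{w,d}$, so we may assume that $Q(n+\chi)=Q(n)$.

For $I\subset C_\pm$, let $S^I$ be the sum for the graph with the edges in $I$ deleted, setting $n_e=0$ for $e\in I$.
Let $S_0^I$ be the sum over positive flows when $o$ is deleted as well.
The translation $n\mapsto n+\chi$ preserves the summand.
It is a bijection from the flows with
\[
n_o=N-1,\qquad n_e\ge0\text{ on }C_+,\qquad n_e>0\text{ on the remaining edges}
\]
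to the flows with
\[
n_o=N,\qquad n_e\ge0\text{ on }C_-,\qquad n_e>0\text{ on the remaining edges}.
\]
Thus $\sum_{I\subset C_+}S^I_{N-1}=\sum_{I\subset C_-}S^I_N$ for $N\ge1$.
Telescoping gives
\begin{equation}\label{eq:tele}
S_N=\sum_{I\subset C_+}S_0^I+\sum_{\varnothing\ne I\subset C_+}\ \sum_{0<M<N}S_M^I-\sum_{\varnothing\ne I\subset C_-}\ \sum_{0<M\le N}S_M^I.
\end{equation}
The constants $S_0^I$ lie in $\cZ_{w,d}$, by the proposition for graphs with fewer edges.

We claim that $S^I\in\cS'_{w,d-1}$ for $I\ne\varnothing$.
We may assume that $o$ lies on a cycle of $E\setminus I$, since otherwise $S_N^I=0$ for $N\ge1$.
Deleting $I$ breaks the cycle $C$, so
\[
g(E\setminus(I\cup\{o\}))\le g(E)-2=d-1,\qquad
g((E_0\cup\{o\})\setminus I)\le g(E_0).
\]
If $o$ lies on a cycle of $(E_0\cup\{o\})\setminus I$, then $g(E_0\setminus I)\le g(E_0)-1$, and so $S^I\in\cS_{w-1,d-1}$ by induction.
If it does not, the last assertion of $(*)$ gives $S^I\in\cS'_{w,d-1}$.
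This proves the claim.
Now \eqref{eq:sum} and \eqref{eq:tele} give $S\in\cS_{w,d}$.
\end{proof}

\subsection{Constant terms}

\begin{theorem}\label{th:ct}
Let $f\in W_w\cC_r$ and let $G$ be a labelled graph with $d$ edges.
Then
\[
\CT(fP_G)\in\cZ_{w+\wt G,\,d}.
\]
\end{theorem}

\begin{proof}
We may assume that $f=\gamma P_F$ as in Lemma~\ref{lem:forest}.
Let $\Gamma$ be the graph whose edges are those of $F$ together with those of $G$.
Then $\CT(P_\Gamma)$ is the sum of $\prod_en_e^{\alpha_e}p(n_e)^{\beta_e}$ over the positive flows on $\Gamma$.
Light edges point from smaller to larger vertices, so they form no directed cycle.
Since $F$ is a forest, $\Gamma$ has first Betti number at most $d$.
Proposition~\ref{prop:flow} gives $\CT(P_\Gamma)\in\cZ_{\wt\Gamma,d}$.
Finally, adding one edge raises a Betti number by at most one, so
\[
\wt\Gamma\le\wt G+\wt F+\#\{\text{light edges of }F\}\le\wt G+w-u.\qedhere
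\]
\end{proof}

\section{Depth of \texorpdfstring{$q$}{q}-traces}\label{sec:trace}

\subsection{Contractions}
We return to an arbitrary quadratic space $H$.
Let $X_i(z)=\sum_nx_i(n)z^{-n}$ be fields in which each $x_i(n)$ is the $n$-th mode of some vector of $H$, which may depend on $n$.
Put $c_{ij}^{(n)}=[x_i(n),x_j(-n)](z_j/z_i)^n$.
The Gaussian formula of \cite[\S4.2]{HM} is
\begin{equation}\label{eq:gauss}
\log\frac{\tr\bigl(q^\bd\,\nop{e^{X_0(z_0)}}\cdots\nop{e^{X_r(z_r)}}\bigr)}{\tr(q^\bd)}
=\sum_{n>0}\Bigl(\sum_{i<j}c_{ij}^{(n)}+p(n)\sum_{i,j}c_{ij}^{(n)}\Bigr).
\end{equation}

\begin{lemma}\label{lem:wick}
Let $\cT_1,\dots,\cT_r$ be admissible monomials of total weight $w$.
Then $\tau_\sW(\cT_1(z_1)\cdots\cT_r(z_r))$ is a polynomial in $\ep$.
Its coefficient of $\ep^j$ is a $\Bbbk$-linear combination of series
\[
f\prod_{s=1}^jP_{k_s-1,1}(z_0/z_{i_s}),\qquad k_s\ge1,\quad f\in W_{w-\sum_sk_s}\cC_r.
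\]
\end{lemma}

\begin{proof}
Apply \eqref{eq:gauss} with $X_0=\phi_b+\ep(\phi_{b'})_+$.
For $i\ge1$, let $X_i$ be the sum of the linear factors of $\cT_i$, each multiplied by its own formal variable.
Extract the coefficient of the product of these variables.
The trace becomes a sum over partial matchings of the linear factors, with the following contributions.
\begin{enumerate}
\item A matched pair $\phi_a^{[k]}(z_i),\phi_{a'}^{[l]}(z_{i'})$ with $i<i'$ gives $(-1)^k(a,a')\Phi_{k+l}(z_{i'}/z_i)$.
\item The same pair with $i=i'$ gives $-\bigl((-1)^k+(-1)^l\bigr)(a,a')F_{k+l}$.
This vanishes unless $k+l$ is even, in which case $F_{k+l}\in W_{k+l}\QM$.
\item An unmatched factor $\phi_a^{[k]}(z_i)$ gives
\[
(a,b)\,\Phi_k(z_i/z_0)+(-1)^{k-1}\ep\,(a,b')\,P_{k-1,1}(z_0/z_i).
\]
\end{enumerate}
Multiplying these contributions proves the lemma.
\end{proof}

\subsection{Traces of graph operators}

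\begin{proof}[Proof of Theorem~\ref{thA}]
By Lemma~\ref{lem:pf}, we may assume that $T$ is a graph operator whose graph $G$ is a forest with at most $d$ edges.
The trace of $q^\bd\sW\,\cT_1(z_1)\cdots\cT_r(z_r)$ is a power series in $y_0,\dots,y_r$, whose exponents are the degrees of the intermediate states.
So each power of $q$ receives finitely many contributions, and
\[
\tau_\sW(T)=\CT\Bigl(P_G\,\tau_\sW\bigl(\cT_1(z_1)\cdots\cT_r(z_r)\bigr)\Bigr).
\]
Take the coefficient of $\ep^j$ and apply Lemma~\ref{lem:wick}.
Its $j$ extra factors are edges $i_s\to0$ with labels $(k_s-1,1)$.
Adding them to $G$ gives a labelled graph with at most $d+j$ edges and weight $\wt G+\sum_sk_s$.
Theorem~\ref{th:ct} finishes the proof.
\end{proof}

\begin{example}\label{ex:sharp}
Let $(a,b)=1$ and $b'=0$.
The operator
\[
T=\CT\bigl(P_{0,0}(z_1/z_0)\,\phi_a^{[1]}(z_1)\bigr)=\sum_{n>0}a_n
\]
lies in $\cA_{1,1}$.
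Annihilation operators do not contract with each other, so $\tau_\sW(T^d)=F_1^d$.
For $q=e^{-t}$ and $t\to0^+$, this is asymptotic to $t^{-d}\log^d(1/t)$.
On the other hand, $p(n)\le1/t$ gives
\[
\sum_{n>0}n^\alpha p(n)^\beta\le t^{1-\beta}F_{\alpha+1}=O\bigl(t^{-\alpha-\beta}\log(1/t)\bigr).
\]
Elements of $W_u\QM$ are $O(t^{-u})$, so elements of $\cZ_{d,d-1}$ are $O(t^{-d}\log^{d-1}(1/t))$.
Thus $T^d\in\cA_{d,d}$, but $\tau_\sW(T^d)\notin\cZ_{d,d-1}$.
\end{example}

\section{Applications}\label{sec:app}

\subsection{Application to Hilbert schemes}
For $\bk=(k_1,\dots,k_r)$ with $r\ge1$, put
\[
U_\bk=h\ang{\ch_{k_1};\dots;\ch_{k_r}}.
\]
By \eqref{eq:loc}, this series is symmetric in $t_1,t_2$ and homogeneous of degree $2+\sum_ik_i$ in $t_1,t_2,m$.

For a smooth projective surface $X$ and a cohomology class $\xi$ on it, let
\[
G_k(\xi)=\pi_*\bigl((\ch(\cO_{Z_n})\td X)_{k+2}\cdot\xi\bigr).
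\]
Here $Z_n\subset X^{[n]}\times X$ is the universal subscheme, $\pi$ is the first projection, and the subscript is the complex degree.
By Grothendieck--Riemann--Roch,
\begin{equation}\label{eq:grr}
\ch_k^E=\sum_{j=0}^kG_{k-j}(\ch_jE).
\end{equation}
Suppose that $X$ is toric and $\xi$ is equivariant.
A fixed point of $X^{[n]}$ is a tuple of partitions $\lambda_x$, indexed by the fixed points $x\in X$.
There $G_k(\xi)$ restricts to $\sum_x\xi|_x\ch_k(\lambda_x)$, computed with the tangent weights $t_1^x,t_2^x$.
The localization sum factors over $x$, so connected series add:
\begin{equation}\label{eq:toric}
\ang{G_{k_1}(\xi_1);\dots;G_{k_r}(\xi_r)}
=\sum_x\frac{(\xi_1\cdots\xi_r)|_x}{t_1^xt_2^x}\,U_\bk\big|_{t_1=t_1^x,\,t_2=t_2^x}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thB}]
The first assertion is Theorem~\ref{th:G}.
Together with Theorem~\ref{th:known}(2) and Theorem~\ref{thA}, it gives
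\begin{equation}\label{eq:moments}
\ang{\ch_{k_1}\cdots\ch_{k_r}}'\in\widetilde\cZ_w.
\end{equation}
The filtration is multiplicative, so $U_\bk\in\widetilde\cZ_w$.

Now use \eqref{eq:toric} for $X=\bP^2$.
Let $\xi_1$ be the class of the fixed point with weights $t_1,t_2$, and let the other $\xi_i$ be $1$.
The right side is $U_\bk$.
The left side lies in $\bQ[t_1,t_2,m][[q]]$, because $X^{[n]}$ is projective.
By symmetry and homogeneity, $U_\bk$ is a polynomial in $\ep,h,m$ with coefficients in $\bQ[[q]]$.
Finally, $\cZ_{w,d}$ is finite-dimensional, so it is defined by rational linear equations on the coefficients of a $q$-series.
Applying these equations to $[\ep^d]U_\bk$ shows that each coefficient of $\ep^dh^im^j$ lies in $\cZ_{w,d}$.
\end{proof}

We now write $U_\bk=U_\bk(\ep,h,m)$.
The passage to projective surfaces is the universality argument of Ellingsrud--G\"ottsche--Lehn \cite{EGL}, which is also used in \cite{WZ}.

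\begin{proposition}\label{prop:univ}
For every smooth projective surface $X$ and vector bundles $E_i$ on $X$,
\[
\ang{\ch_{k_1}^{E_1};\dots;\ch_{k_r}^{E_r}}
=\sum_{0\le j_i\le k_i}\int_X\ch_{j_1}(E_1)\cdots\ch_{j_r}(E_r)\,U_{\bk-\mathbf j}\bigl(c_1(X),c_2(X),1\bigr).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:grr}, both sides are multilinear in the classes $\ch(E_i)\in H^*(X,\bQ)$.
Each $\ch(E)$ is a rational combination of the Chern characters of $\cO_X$, $\det E$, $M$ and $M^{\otimes2}$, for an ample line bundle $M$.
So we may assume that the $E_i$ are line bundles.

By \cite[Theorem~4.1]{EGL}, each coefficient of $q^n$ on the left is a universal polynomial in the numbers
\[
c_1(X)^2,\qquad c_2(X),\qquad c_1(X)c_1(E_i),\qquad c_1(E_i)c_1(E_j)\quad(i\le j).
\]
This holds for disconnected surfaces too, and the right side has the same property.
By \eqref{eq:grr}, \eqref{eq:toric} and localization on $X$, the two sides agree on $\bP^2$ and $\bP^1\times\bP^1$ with any line bundles.
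They are additive, so they agree on disjoint unions of these.

No nonzero linear form in the listed numbers vanishes on all these examples.
Indeed, $(\bP^2,\cO(d_1),\dots,\cO(d_r))$ excludes the terms involving the $E_i$, and the vectors $(c_1^2,c_2)=(9,3)$ and $(8,4)$ are independent.
The disjoint unions therefore give a Zariski dense set, and the two polynomials coincide.
\end{proof}

\subsection{Sharpness for projective surfaces}
Put $\sigma=\ep(m+t_1)(m+t_2)$.

\begin{proposition}\label{prop:sigma}
Let $d\in\{1,2\}$.
If its coefficients are taken modulo $\cZ_{\infty,d-1}$, then $U_k$ is divisible by $\sigma^d$ for every $k\ge0$.
Moreover,
\[
U_1\equiv-\tfrac12\,\sigma F_3\pmod{\QM},\qquad
U_4\equiv-\tfrac18\,\sigma^2F_3^2\pmod{\cZ_{\infty,1}}.
\]
\end{proposition}

\begin{proof}
Divisibility by $\ep^d$ follows from Theorem~\ref{thB}.
Put $\mu=m+t_1$.
By \eqref{eq:tangent}, each removable corner of $\lambda$ contributes a factor $\mu$ to \eqref{eq:loc}.
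So modulo $\mu^2$, only the empty partition and the rectangles contribute.
For the rectangle $0\le i<n$, $0\le j<l$, the product over arms telescopes, and modulo $\mu^2$ we get
\[
\prod_{x\in T_\lambda}\frac{m+x}x\equiv
\frac\mu{nt_1}\prod_{j=1}^{l-1}\frac{jt_2}{jt_2-nt_1}\prod_{j=1}^l\frac{jt_2-nt_1}{jt_2}
=\mu\,\frac{lt_2-nt_1}{nl\,h}.
\]
The value of $\ch_k$ on this rectangle is a polynomial in $n,l$ that is divisible by $nl$.
Hence
\[
U_k\equiv\mu\sum_{n,l>0}Q(n,l,t_1,t_2)\,q^{nl}\pmod{\mu^2}
\]
for some polynomial $Q$.
The sum lies in $\cZ_{\infty,1}[t_1,t_2]$.
This proves divisibility by $(m+t_1)^d$, and by symmetry by $(m+t_2)^d$.

Since $U_{3d-2}$ has degree $3d$, it is congruent to $\sigma^d$ times a $q$-series.
We determine this series at $m=0$, where $\sigma=\ep h$ and \eqref{eq:loc} is an unweighted sum over partitions.
With $u_i=e^{-st_i}$, the one-point formula of Cheng--Wang \cite{CW} reads
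\begin{align*}
1-(1-u_1)(1-u_2)\sum_{k\ge0}s^k\ang{\ch_k}'\big|_{m=0}
&=\prod_{n>0}\frac{(1-q^n)(1-u_1u_2q^n)}{(1-u_1q^n)(1-u_2q^n)}\\
&=\exp\Bigl(-\sum_{k\ge2}\frac{(-s)^k}{k!}(\ep^k-t_1^k-t_2^k)F_k\Bigr).
\end{align*}
Modulo $\QM$, the right side starts with $\frac12\ep hF_3s^3$.
Modulo $\cZ_{\infty,1}$, it starts with $\frac18\ep^2h^2F_3^2s^6$.
As $(1-u_1)(1-u_2)=hs^2+O(s^3)$, the two congruences follow.
\end{proof}

The congruence for $U_1$ agrees with the exact formula of Carlsson--Okounkov recalled in \cite[\S2.6]{Oko}.

\begin{lemma}\label{lem:indep}
We have $F_3\notin\QM$ and $F_3^2\notin\cZ_{\infty,1}$.
\end{lemma}

\begin{proof}
We compare the growth of coefficients in asymptotic expansions, a standard device for factorially divergent series.
Put $q=e^{-t}$.
The Mellin transform of $F_k$ is $\Gamma(s)\zeta(s)\zeta(s-k+1)$.
So, apart from finitely many singular terms, the asymptotic expansion of $F_k$ as $t\to0^+$ is
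\[
\sum_{n\ge0}\zeta(-n)\zeta(1-k-n)\frac{(-t)^n}{n!},
\]
and it may be differentiated termwise (see \cite{Zag}).
For even $k$ it terminates, so every quasi-modular form has a finite expansion.

Let $k$ be odd and put $t=4\pi^2x$.
By the functional equation of $\zeta$, the coefficient of $x^n$ vanishes for even $n>0$, and for odd $n>0$ it equals
\[
\kappa_k\,(n+k-1)!\,\zeta(n+1)\zeta(n+k)=\kappa_k\,(n+k-1)!\,\bigl(1+O(2^{-n})\bigr),
\]
with a constant $\kappa_k\ne0$.
In particular $F_3\notin\QM$.

Now let $n\to\infty$ through even integers.
For any element of $\cZ_{\infty,1}$, the coefficient of $x^n$ is a fixed finite linear combination of the sequences $(n+j)!$, $j\in\bZ$, up to an error that is $O((n-J)!)$ for every $J$.
The expansion $\sum_j\rho_jx^j$ of $F_3$ contains only odd powers, and infinitely many $\rho_j$ are nonzero.
For every fixed $J>0$, the coefficient of $x^n$ in its square is
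\[
2\kappa_3\sum_{j<J}\rho_j\,(n-j+2)!+O\bigl((n-J+2)!\bigr),
\]
because $\sum_{J\le j\le n-J}(j+2)!\,(n-j+2)!=O((n-J+2)!)$.
This expansion in the asymptotic scale $(n+j)!$ does not terminate.
Hence $F_3^2\notin\cZ_{\infty,1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
Group the terms in Proposition~\ref{prop:univ} by the power of $c_1(X)=-K_X$.
A nonzero term that is linear in $c_1(X)$ has $j_i=1$ for one index $i$ and all other entries of $\mathbf j$ equal to zero.
A nonzero quadratic term has $\mathbf j=0$.
Theorem~\ref{thB} now gives the stated decomposition, and with it the ``if'' parts of (1) and (2).

For the converses we use Proposition~\ref{prop:sigma}.
It also shows that $U_0$ has quasi-modular coefficients, since $\deg U_0<\deg\sigma$.
On $X$, the polynomial $\sigma$ becomes $c_1(1+c_1+c_2)$, so $\int_X\sigma=\int_X\sigma^2=K_X^2$.
Therefore
\begin{align*}
\ang{\ch_1^E}'&\equiv-\tfrac12\rk(E)\,K_X^2\,F_3\pmod\QM,\\
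\ang{\ch_2^E}'&\equiv\tfrac12\bigl(K_X\cdot c_1(E)\bigr)F_3\pmod\QM\qquad\text{if }K_X^2=0,\\
\ang{\ch_4^E}'&\equiv-\tfrac18\rk(E)\,K_X^2\,F_3^2\pmod{\cZ_{\infty,1}}.
\end{align*}
Lemma~\ref{lem:indep} completes the proof.
\end{proof}

Thus the depth bound for the series in Theorem~\ref{thB} is attained for $d\le2$, which is the whole range visible on a projective surface.
For $d\ge3$ we have not proved that it is attained, nor that the divisibility by $\sigma^d$ persists.

\subsection{Application to framed sheaves}
Let $M(N,n)$ be the moduli space of framed torsion free sheaves on $\bP^2$ of rank $N$ with $c_2=n$.
Let $v_1,\dots,v_N$ be the framing weights and let $\mathcal V$ be the tautological bundle of rank $n$.
Define $\ang f_N'$ as for the plane, using $M(N,n)$ in place of $(\bC^2)^{[n]}$.

\begin{corollary}
Let $w=\sum_i(k_i+2)$.
For large differences $v_j-v_i$ there is an expansion
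\[
\ang{\ch_{k_1}(\mathcal V)\cdots\ch_{k_r}(\mathcal V)}'_N
=\sum_{\nu_{ij}\ge0}R_\nu\prod_{i<j}(v_j-v_i)^{-\nu_{ij}},\qquad
R_\nu\in\widetilde\cZ_{w+|\nu|}[v_1,\dots,v_N],
\]
where $|\nu|=\sum_{i<j}\nu_{ij}$.
In particular, all its coefficients are quasi-modular at $\ep=0$.
\end{corollary}

\begin{proof}
The fixed points are $N$-tuples of partitions $\lambda_i$.
Put $V_i=\sum_{\square\in\lambda_i}e^{c_\square}$.
The characters of $\mathcal V$ and of the tangent space are $\sum_ie^{v_i}V_i$ and $\sum_{i,j}e^{v_j-v_i}T_{ij}$, where
\[
T_{ij}=V_j+e^\ep V_i^*-(1-e^{t_1})(1-e^{t_2})V_i^*V_j;
\]
see \cite[\S2]{NY}.
Give $\ch_k(\lambda_i)$ weight $k+2$.
The degree $l$ part of $T_{ij}$ is a polynomial of weight at most $l+2$ in these functions, with coefficients in $\bQ[\ep,h]$.

The terms $T_{ii}$ give the product of $N$ copies of the weight in \eqref{eq:loc}.
Since $T_{ji}=e^\ep T_{ij}^*$, each pair $i<j$ gives the further factor
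\[
\prod_{x\in T_{ij}}\Bigl(1-\frac{m(m+\ep)}{(v+x)(v+x-\ep)}\Bigr),\qquad v=v_j-v_i.
\]
The coefficient of $v^{-s}$ in its logarithm involves only the power sums $\sum_xx^l$ with $l\le s-2$.
It therefore has weight at most $s$.
Expand all these factors and apply \eqref{eq:moments} to each $\lambda_i$.
After division by $\ang1^N$, both the numerator and the denominator of the normalized series have expansions of the required form, the latter with $w=0$ and leading term $1$.
Their quotient has such an expansion too.
\end{proof}

\subsection{Relation with the Bloch--Okounkov theorem}
For a function $f$ on partitions, let $\ang f_q=\sum_\lambda f(\lambda)q^{|\lambda|}/\sum_\lambda q^{|\lambda|}$ be its $q$-bracket.
Consider the deformed content sums
\[
\pi_k(\lambda)=\sum_{(i,j)\in\lambda}(\theta i-j)^k,\qquad k\ge0.
\]

\begin{corollary}
The coefficient of $(\theta-1)^d$ in $\ang{\pi_{k_1}\cdots\pi_{k_r}}_q$ lies in $\cZ_{w,d}$, where $w=\sum_i(k_i+2)$.
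\end{corollary}

\begin{proof}
By Theorem~\ref{thB}, the series \eqref{eq:moments} lies in $\sum_d\ep^d\cZ_{w,d}[m,h^{\pm1}]$.
Set $m=0$, $t_1=-\theta$ and $t_2=1$.
Then $\ang f'=\ang f_q$, $k!\ch_k=\pi_k$, $\ep=1-\theta$ and $h=-\theta$.
Now expand at $\theta=1$.
\end{proof}

At $\theta=1$ the functions $\pi_k$ generate the algebra of shifted symmetric functions.
So the case $d=0$ is the quasi-modularity theorem of \cite{BO}.
Each derivative in $\theta$ raises the depth by at most one, however many factors the $q$-bracket has.

\begin{thebibliography}{ACCX}

\bibitem[ACCX]{ACCX}
V.~Alekseev, A.~Chakravarty, D.~Choi and S.~Xu,
\emph{Qin's quasimodularity conjecture for Hilbert schemes of points},
arXiv:2609.33884.

\bibitem[AQ]{AQ}
M.~M.~Alhwaimel and Z.~Qin,
\emph{Equivariant Chern character operators and Okounkov's conjecture},
Pure Appl. Math. Q. 22 (2026), 1075--1113, arXiv:2505.14626.

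\bibitem[Ash]{Ash}
S.~K.~Ashok et al.,
\emph{Chiral observables and S-duality in $\mathcal N=2^*$ $U(N)$ gauge theories},
arXiv:1607.08327.

\bibitem[Bac]{Bac}
H.~Bachmann,
\emph{The algebra of bi-brackets and regularized multiple Eisenstein series},
J. Number Theory 200 (2019), 260--294.

\bibitem[BFM]{BFM}
M.~Beccaria, A.~Fachechi and G.~Macorini,
\emph{Chiral trace relations in $\Omega$-deformed $\mathcal N=2$ theories},
arXiv:1702.01254.

\bibitem[BO]{BO}
S.~Bloch and A.~Okounkov,
\emph{The character of the infinite wedge representation},
Adv. Math. 149 (2000), 1--60.

\bibitem[Car]{Car}
E.~Carlsson,
\emph{Vertex operators and quasimodularity of Chern numbers on the Hilbert scheme},
Adv. Math. 229 (2012), 2888--2907.

\bibitem[CO]{CO}
E.~Carlsson and A.~Okounkov,
\emph{Exts and vertex operators},
Duke Math. J. 161 (2012), 1797--1815.

\bibitem[CW]{CW}
S.-J.~Cheng and W.~Wang,
\emph{The correlation functions of vertex operators and Macdonald polynomials},
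J. Algebraic Combin. 25 (2007), 43--56.

\bibitem[EGL]{EGL}
G.~Ellingsrud, L.~G\"ottsche and M.~Lehn,
\emph{On the cobordism class of the Hilbert scheme of a surface},
J. Algebraic Geom. 10 (2001), 81--100.

\bibitem[GM]{GM}
E.~Goujard and M.~M\"oller,
\emph{Counting Feynman-like graphs: quasimodularity and Siegel--Veech weight},
J. Eur. Math. Soc. 22 (2020), 365--412.

\bibitem[HM]{HM}
K.~Hong-Minh and S.~Mozgovoy,
\emph{Quasi-modularity of $q$-traces and integrals over Hilbert schemes},
arXiv:2610.02049.

\bibitem[Leh]{Leh}
M.~Lehn,
\emph{Chern classes of tautological sheaves on Hilbert schemes of points on surfaces},
Invent. Math. 136 (1999), 157--207.

\bibitem[LS]{LS}
W.-P.~Li and Z.~Shi,
\emph{The canonical class and Chern character operators on Hilbert schemes of points},
arXiv:2610.14491.

\bibitem[Moz]{Moz}
S.~Mozgovoy,
\emph{Integrals over Hilbert schemes and multiple $q$-zeta values},
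arXiv:2611.16768.

\bibitem[NS]{NS}
M.~Nazarov and E.~Sklyanin,
\emph{Integrable hierarchy of the quantum Benjamin--Ono equation},
SIGMA 9 (2013), Paper 078.

\bibitem[NY]{NY}
H.~Nakajima and K.~Yoshioka,
\emph{Instanton counting on blowup. I. 4-dimensional pure gauge theory},
Invent. Math. 162 (2005), 313--355.

\bibitem[Oko]{Oko}
A.~Okounkov,
\emph{Hilbert schemes and multiple $q$-zeta values},
Funktsional. Anal. i Prilozhen. 48 (2014), no.~2, 79--87, arXiv:1404.3873.

\bibitem[OP]{OP}
A.~Okounkov and R.~Pandharipande,
\emph{Quantum cohomology of the Hilbert scheme of points in the plane},
Invent. Math. 179 (2010), 523--557.

\bibitem[SV]{SV}
O.~Schiffmann and E.~Vasserot,
\emph{Cherednik algebras, $W$-algebras and the equivariant cohomology of the moduli space of instantons on $\mathbb A^2$},
Publ. Math. IH\'ES 118 (2013), 213--342.

\bibitem[Tsy]{Tsy}
A.~Tsymbaliuk,
\emph{The affine Yangian of $\mathfrak{gl}_1$ revisited},
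Adv. Math. 304 (2017), 583--645, arXiv:1404.5240.

\bibitem[WZ]{WZ}
Z.-L.~Wang and J.~Zhou,
\emph{Hilbert schemes, Chern characters of tangent bundles, and quasimodular forms},
arXiv:2612.16413.

\bibitem[Zag]{Zag}
D.~Zagier,
\emph{The Mellin transform and other useful analytic techniques},
appendix to E.~Zeidler, Quantum Field Theory I, Springer, 2006.

\end{thebibliography}
\end{document}
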